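\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Convexity and a short proof of the criterion for saturation recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector in a Hilbert space is determined by its frame coefficients, but this may no longer be true once the large coefficients have been clipped. Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony proved that clipped coefficients determine the vectors of a finite dimensional ball exactly when the unsaturated frame vectors at each point of the ball are again a frame. We give a proof of their theorem which contains no estimates and no division into cases. The main step is to contract the whole ball toward one of its points. This step requires neither a norm nor an interior point, so the criterion extends to convex sets in any dimension and to other monotone non-linearities. It also yields a short proof of their convergence theorem for the saturated frame algorithm, with half the radius in the hypothesis and twice the exponent in the conclusion.
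\end{abstract}

\maketitle

\section{Introduction}

A microphone exposed to a loud sound, or a pixel exposed to a bright light, reports only that the end of its range has been reached. Reconstructing a signal from such readings is known as declipping or saturation recovery. The problem has been studied for sparse vectors and random measurements in \cite{LBDB11,FN17,AFRT25}. Alharbi, Freeman, Ghoreishi, Johnson, and Randrianarivony \cite{AFGJR24} placed it within frame theory and determined which frames allow every vector of a ball to be recovered. Our purpose is to simplify the proof of that characterization.

All Hilbert spaces in this paper are real, and $B_H$ is the closed unit ball of $H$. A family $(x_j)_{j\in J}$ in $H$, finite or infinite, is a {\em frame} if for some $0<A\leq B$ we have
\[
A\|x\|^2\leq\sum_{j\in J}|\langle x,x_j\rangle|^2\leq B\|x\|^2\qquad\textrm{for all }x\in H.
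\]
It is {\em Parseval} if one may take $A=B=1$. A sensor with range $[-\lambda,\lambda]$ is modeled by the function $\phi_\lambda(s)=\max(-\lambda,\min(s,\lambda))$, and the saturated measurements of $x$ are
\[
T_\lambda x=\big(\phi_\lambda(\langle x,x_j\rangle)\big)_{j\in J}\in\ell_2(J).
\]
In the terminology of \cite{AFGJR24}, the frame does {\em $\lambda$-saturation recovery on $X\subseteq H$} when $T_\lambda$ is one-to-one on $X$. The recovery is {\em $C$-stable} when $\|u-v\|\leq C\|T_\lambda u-T_\lambda v\|$ for all $u,v\in X$.

In Section \ref{S:SR} we prove the characterization \cite[Theorem 2.1]{AFGJR24}, with all three of its equivalent conditions. The delicate part is to produce two vectors in the ball with the same measurements, given a vector $z\neq0$ orthogonal to the frame vectors which are unsaturated at some $x$. One cannot just move $x$ in the direction $z$, as that line may be tangent to the ball. The proof in \cite{AFGJR24} therefore has two stages. It replaces $x$ by an interior point at which the saturated coordinates stay saturated, and then adds a multiple of $z$ whose size is controlled by the distance to the sphere and by the margins of saturation. We instead regard $0$ and $z$ as two points of the ball which the unsaturated frame vectors cannot tell apart, and apply to both the contraction $y\mapsto(1-t)x+ty$. The images remain in the ball by convexity, and there is nothing to estimate.

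The closest related arguments concern ReLU layers. Injectivity on $\R^n$ was characterized in \cite{PKLDH22}. Haider, Ehler, and Balazs proved that the corresponding frame condition is sufficient on balls \cite{HEB23} and on convex sets \cite[Theorem 2.4]{HEB24} by examining a point between two vectors with equal measurements. Midpoints are also used in \cite{AFGJR24}, and by Freeman and Haider \cite{FH25} to obtain lower Lipschitz bounds. We borrow this idea for our proofs of sufficiency. Necessity is proven in \cite[Theorem 2.5]{HEB24} for open or strictly convex sets, again by perturbing an interior point. In Section \ref{S:Conv} we show that the contraction gives a necessary and sufficient condition on every convex set, including sets with no interior from which such a perturbation could start.

In Section \ref{S:FA} we turn to the non-linear version of the frame algorithm of Duffin and Schaeffer \cite{DS52} which was introduced in \cite{AFGJR24}. For a Parseval frame, the error bound $(1-C^{-2})^{k/2}\|x\|$ is derived there from $C$-stability on $2\|x\|B_H$, and the authors expect that a smaller ball is enough. We obtain the bound $(1-C^{-2})^k\|x\|$ from $C$-stability on $\|x\|B_H$. Sections \ref{S:Conv} and \ref{S:FA} are not needed for the proof of the characterization.

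\section{Saturation recovery}\label{S:SR}

Fix a frame $(x_j)_{j\in J}$ for $H$ and a level $\lambda>0$. As in \cite{AFGJR24}, we write
\[
J_\lambda(x)=\{j\in J:|\langle x,x_j\rangle|\leq\lambda\}\qquad\textrm{and}\qquad
J_\lambda^\sharp(x)=\{j\in J:|\langle x,x_j\rangle|<\lambda\}.
\]
Both sets have finite complement because frame coefficients are square summable. We say that $u$ and $v$ {\em agree at $j$} if $\phi_\lambda(\langle u,x_j\rangle)=\phi_\lambda(\langle v,x_j\rangle)$. Recall that in finite dimensions a subfamily of a frame is itself a frame exactly when no non-zero vector is orthogonal to it, since a one-to-one linear map on such a space is bounded below.

\begin{thm}[{\cite[Theorem 2.1]{AFGJR24}}]\label{T:main}
Suppose that $H$ is finite dimensional. For any frame $(x_j)_{j\in J}$ of $H$ and any $\lambda,\alpha>0$, the three conditions below are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
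\item The map $T_\lambda$ is one-to-one on $\alpha B_H$.
\item The family $(x_j)_{j\in J_\lambda^\sharp(x)}$ is a frame of $H$ whenever $\|x\|<\alpha$.
\item The family $(x_j)_{j\in J_\lambda(x)}$ is a frame of $H$ whenever $\|x\|\leq\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(c). Let $x,z\in\alpha B_H$ with $z\perp x_j$ for all $j\in J_\lambda(x)$. For $0<t<1$, the vectors
\begin{equation}\label{E:contract}
u_t=(1-t)x\qquad\textrm{and}\qquad v_t=(1-t)x+tz
\end{equation}
lie in $\alpha B_H$ and agree at every $j\in J_\lambda(x)$. Both tend to $x$ as $t\to0$, so for small $t$ they agree with $x$ at the finitely many $j$ with $|\langle x,x_j\rangle|>\lambda$. Then $u_t=v_t$ by (a), and $z=0$.

(c)$\Rightarrow$(b). If $\|x\|<\alpha$ then $rx\in\alpha B_H$ for some $r>1$, and $J_\lambda(rx)\subseteq J_\lambda^\sharp(x)$.

(b)$\Rightarrow$(a). Suppose that distinct $u,v\in\alpha B_H$ agree at every $j$. Their midpoint $x$ satisfies $\|x\|<\alpha$, and it agrees with them at every $j$ because $\phi_\lambda$ is non-decreasing. As $\phi_\lambda$ takes each value in $(-\lambda,\lambda)$ only once, $u-v\perp x_j$ for all $j\in J_\lambda^\sharp(x)$. This contradicts (b).
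\end{proof}

The order of the implications and the dilation in (c)$\Rightarrow$(b) are those of \cite{AFGJR24}. The contraction \eqref{E:contract} replaces the intermediate radius, the two constraints on $\|z\|$, and the Cauchy--Schwarz estimate used there for (a)$\Rightarrow$(c). In (b)$\Rightarrow$(a), starting from the midpoint as in \cite{HEB23} avoids treating interior and boundary points separately, and monotonicity handles both signs at once.

\section{Recovery on convex sets}\label{S:Conv}

The contraction uses only that the ball is convex and that $\phi_\lambda$ is constant near each saturated coefficient. We now state what the argument proves under those assumptions.

Let $(f_j)_{j\in J}$ be linear functionals on a real vector space $V$, and let $\rho_j:\R\to\R$ be non-decreasing for each $j\in J$. We set $Tx=(\rho_j(f_j(x)))_{j\in J}$ and
\[
J(x)=\{j\in J:\rho_j\textrm{ is not constant on any neighborhood of }f_j(x)\}.
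\]
When $f_j=\langle\cdot,x_j\rangle$ and $\rho_j=\phi_\lambda$, these are $T_\lambda x$ and $J_\lambda(x)$. For a ReLU layer, where $\rho_j(s)=\max(s-b_j,0)$, we get the set of active coordinates $J(x)=\{j:f_j(x)\geq b_j\}$.

\begin{thm}\label{T:convex}
Let $X\subseteq V$ be convex, and suppose that $J\setminus J(x)$ is finite for each $x\in X$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $T$ is one-to-one on $X$.
\item For each $x\in X$, the linear map $y\mapsto(f_j(y))_{j\in J(x)}$ is one-to-one on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and let $x,u,v\in X$ satisfy $f_j(u)=f_j(v)$ for all $j\in J(x)$. For $0<t<1$, the points $(1-t)x+tu$ and $(1-t)x+tv$ of $X$ have the same measurements on $J(x)$. For small $t$, both have the same measurements as $x$ on the finite set $J\setminus J(x)$. Hence the two points coincide, and $u=v$.

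Now assume (b). Let $u,v\in X$ satisfy $Tu=Tv$, and let $x$ be their midpoint. If $f_j(u)\neq f_j(v)$ then $\rho_j$ is constant between these two numbers, so $j\notin J(x)$. Thus $f_j(u)=f_j(v)$ for all $j\in J(x)$, and $u=v$.
\end{proof}

We call $X$ {\em generating} if every vector of $V$ is a multiple of a difference of two points of $X$. A linear map is one-to-one on such a set exactly when its kernel is trivial. Balls are generating, and so is the non-negative part of a ball centered at the origin of $\R^n$ or $\ell_2$. Thus the frame condition for a ReLU layer is necessary as well as sufficient on the non-negative part of a ball in $\R^n$, a domain for which \cite{HEB23,HEB24} prove sufficiency. For saturation we obtain the following. It applies, for instance, to the non-negative part of $B_{\ell_2}$, which has empty interior.

\begin{cor}\label{C:inf}
Let $(x_j)_{j\in J}$ be a frame for a Hilbert space $H$ of any dimension, and let $\lambda>0$. The frame does $\lambda$-saturation recovery on a generating convex set $X\subseteq H$ if and only if $(x_j)_{j\in J_\lambda(x)}$ is a frame of $H$ for each $x\in X$. Moreover, Theorem \ref{T:main} holds for $H$.
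\end{cor}

\begin{proof}
For $I\subseteq J$ let $S_Iz=\sum_{j\in I}\langle z,x_j\rangle x_j$, so that $\langle S_Iz,z\rangle=\sum_{j\in I}|\langle z,x_j\rangle|^2$. This operator is bounded and positive, and it is invertible exactly when $(x_j)_{j\in I}$ is a frame. If $J\setminus I$ is finite then $S_I$ is a finite rank perturbation of the invertible operator $S_J$. By the Fredholm alternative, it is invertible if and only if it is one-to-one. Hence, for such $I$, the family $(x_j)_{j\in I}$ is a frame exactly when no non-zero vector is orthogonal to it. The first claim now follows from Theorem \ref{T:convex}. The second follows because this equivalence was the only use of finite dimensionality in Section \ref{S:SR}.
\end{proof}

\section{The frame algorithm}\label{S:FA}

Let $(x_j)_{j\in J}$ be a Parseval frame for $H\neq\{0\}$ and let $x\in H$. With all step sizes equal to $1$, the {\em $\lambda$-saturated frame algorithm} of \cite[Section 5]{AFGJR24} starts at $y_0=0$ and sets
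\begin{equation}\label{E:alg}
y_{k+1}=y_k+\sum_{j\in J_\lambda(x)\cup I_k}\big(\phi_\lambda(\langle x,x_j\rangle)-\langle y_k,x_j\rangle\big)x_j,
\end{equation}
where $I_k$ consists of those $j$ for which $\langle y_k,x_j\rangle<\lambda<\langle x,x_j\rangle$ or $\langle x,x_j\rangle<-\lambda<\langle y_k,x_j\rangle$.

The proof of \cite[Theorem 5.3]{AFGJR24} applies stability to the pair $x,y_k$, and so it needs a ball which contains all of the iterates. We apply stability to the pair \eqref{E:contract} instead. This gives a lower frame bound for the unsaturated vectors, which for finite frames is also contained in \cite[Theorem 1]{FH25}. We then write each step as a weighted linear step, a device taken from the proof of \cite[Theorem 5.2]{AFGJR24}.

\begin{thm}\label{T:alg}
Let $\alpha>0$, and suppose that the Parseval frame $(x_j)_{j\in J}$ does $C$-stable $\lambda$-saturation recovery on $\alpha B_H$. For every $x\in\alpha B_H$ and $k\geq0$, the iterates \eqref{E:alg} satisfy
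\[
\|x-y_{k+1}\|\leq(1-C^{-2})\|x-y_k\|,\qquad\textrm{and hence}\qquad\|x-y_k\|\leq(1-C^{-2})^k\|x\|.
\]
\end{thm}

\begin{proof}
Let $z\in\alpha B_H$ be arbitrary. For small $t>0$, the vectors \eqref{E:contract} agree at every $j\notin J_\lambda(x)$. As $\phi_\lambda$ is $1$-Lipschitz, we get
\[
\|tz\|^2\leq C^2\|T_\lambda v_t-T_\lambda u_t\|^2\leq C^2\sum_{j\in J_\lambda(x)}|\langle tz,x_j\rangle|^2.
\]
By homogeneity and the Parseval identity,
\begin{equation}\label{E:tail}
\sum_{j\notin J_\lambda(x)}|\langle z,x_j\rangle|^2\leq(1-C^{-2})\|z\|^2\qquad\textrm{for all }z\in H.
\end{equation}

Now fix $k$ and let $e=x-y_k$. The coefficient of $x_j$ in the sum in \eqref{E:alg} equals $\gamma_j\langle e,x_j\rangle$, where $\gamma_j=1$ on $J_\lambda(x)$, $0<\gamma_j<1$ on $I_k$, and $\gamma_j=0$ elsewhere. Since $e=\sum_{j\in J}\langle e,x_j\rangle x_j$, we have
\[
x-y_{k+1}=Re,\qquad\textrm{where}\qquad Rz=\sum_{j\notin J_\lambda(x)}(1-\gamma_j)\langle z,x_j\rangle x_j.
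\]
The operator $R$ is self-adjoint, and $0\leq\langle Rz,z\rangle\leq(1-C^{-2})\|z\|^2$ by \eqref{E:tail}. Thus $\|R\|\leq1-C^{-2}$.
\end{proof}

For $x\neq0$, the choice $\alpha=2\|x\|$ implies \cite[Theorem 5.3]{AFGJR24}, and the choice $\alpha=\|x\|$ gives the statement in the introduction. For $x=0$ all of the iterates vanish. The factor $1-C^{-2}$ cannot be lowered in general. Indeed, take the Parseval frame $(4/5,3/5)$ of $\R$ with $\lambda=3/5$ and $x=\alpha=1$. The second coordinate shows that recovery is $C$-stable for $C=5/3$. We have $y_1=21/25$, and from then on $I_k$ is empty and each step multiplies the error by $16/25=1-C^{-2}$.

Finally, the measurements $T_\lambda x$ do not reveal whether a reading of $\pm\lambda$ was actually clipped, so one may prefer to treat all such readings as saturated. This amounts to using $J_\lambda^\sharp(x)$ in place of $J_\lambda(x)$ in \eqref{E:alg}, and allowing $\langle x,x_j\rangle=\pm\lambda$ in the definition of $I_k$. Theorem \ref{T:alg} holds for this variant whenever $\|x\|<\alpha$. To see this, apply \eqref{E:tail} at a point $rx\in\alpha B_H$ with $r>1$, and note that the new weights $\gamma_j$ lie in $[0,1]$ and equal $1$ on $J_\lambda^\sharp(x)\supseteq J_\lambda(rx)$.

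\end{document}
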